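\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed,parskip}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{MainThm}{Main Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fct}[Thm]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ps}{\mathcal{P}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}
\newcommand{\step}[2]{\par\textsc{Step #1} (#2):\ }

\title{Dirac Eigenvalues of higher Multiplicity\\ via the Borsuk--Ulam Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed spin manifold of dimension $m$. For $m\equiv 0,6,7 \bmod 8$, Nowaczyk showed that any metric on $M$ can be changed inside a small open set so that the Dirac operator acquires a multiple eigenvalue. We give a short proof, which works in every dimension $m\geq5$. A resolvent identity moves the problem to compact operators on the round sphere. There it is settled by a calculation with quadratic polynomials and the Borsuk--Ulam theorem.
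\end{abstract}

\section{Overview}

\subsection{Motivation}

Let $(M,\Theta)$ be a closed spin manifold of dimension $m\geq 3$ with a fixed spin structure, and let $\Dirac^g$ be the complex Dirac operator of a metric $g$. For $m\equiv2,3,4 \bmod 8$, the eigenspaces of $\Dirac^g$ are quaternionic vector spaces, see \cite[Sect.~1.7]{Fri}. The \emph{multiplicity} $\mu(\lambda)$ of an eigenvalue $\lambda$ is the quaternionic dimension of its eigenspace for these $m$, and the complex dimension for all other $m$.

Dahl proved that finitely many non-zero simple eigenvalues can be prescribed by a choice of the metric, as long as the symmetry of the spectrum is respected, see \cite{Dah05}. He conjectured the same for arbitrary multiplicities. A first test of this conjecture is whether every $M$ has a metric with a multiple eigenvalue. Nowaczyk answered this affirmatively for $m\equiv0,6,7\bmod 8$ in his thesis \cite{Now15}, see also the article \cite{Now16}. Our purpose is to give a simpler proof.

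\subsection{Main Result and Structure}

\begin{MainThm}[existence of higher multiplicities]
Let $(M,\Theta)$ be a closed spin manifold of dimension $m\geq5$. For every Riemannian metric $\tilde g$ on $M$ and every non-empty open set $\Omega\subset M$, there is a Riemannian metric $g$ with $g=\tilde g$ on $M\setminus\Omega$ such that $\Dirac^g$ has an eigenvalue $c>0$ with $\mu(c)\geq2$.
\end{MainThm}

All dimensions in \cite[Main Theorem 1]{Now15} are at least $6$, so that theorem is a special case. We make no claim about $m=3,4$, and we do not prescribe the exact value of $\mu(c)$.

Section \ref{SecReview} lists the classical facts we use. Sections \ref{SecSphere}--\ref{SecConc} contain the three parts of the argument, which are put together in Section \ref{SecProof}.

\subsection{Proof Strategy}

Let $R_0$ be the inverse of the Dirac operator of the round sphere $S^m$. We study the compact operators $aR_0a$, where $a$ is a positive function. First, we find an $a$ for which $aR_0a$ has an eigenspace $E$ of complex dimension one or two (Theorem \ref{ThmSphere}).

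Next, let $G$ be any compact self-adjoint operator close to $R_0$. If the positive eigenvalues of $aGa$ were always simple, we could choose an eigenvector continuously in $a$. The element $-1\in\Spin_{m+1}$ fixes functions and changes the sign of spinors. Rotating $a$ would therefore give an odd map $S^m\to E\setminus\{0\}$, and no such map exists (Theorem \ref{ThmStable}).

Finally, a conformal dilation turns a localized resolvent of $M$ into such an operator $G$ (Theorem \ref{ThmConc}). Each eigenspace of $aGa$ with positive eigenvalue then gives a Dirac eigenspace on $M$ of the same dimension (Lemma \ref{LemBS}).

\subsection{Comparison to Earlier Work}

The only earlier proof known to us is the one in \cite{Now15,Now16}, and we owe our topological idea to it. Nowaczyk rotates a perturbed metric on the sphere, uses the sign of the spin lift to twist an eigenbundle, and compares nearby eigenbundles by orthogonal projection. His obstruction is non-orientability over a loop. This calls for real spinors and for an eigenvalue of odd multiplicity, which he derives from the main theorem of \cite{Dah05}. The loop is carried to $M$ by a family version of the B\"ar--Dahl surgery theorem \cite{BD}. The argument also rests on a continuous enumeration of the spectrum and on a Hilbert bundle over the space of all metrics.

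None of these tools is needed here. The Borsuk--Ulam theorem takes the place of orientability and real spinors, Lemma \ref{LemCone} that of Dahl's theorem, and the identity \eqref{EqResolvent} that of surgery. Our families consist of compact operators on one Hilbert space, so their eigenvalues are simply counted from the top.

Several other ingredients have well-known precedents. Antipodal symmetry forces eigenvalue crossings of matrices in \cite{Lax,FRS}. Transplanting a stable multiplicity from a model is Colin de Verdi\`ere's method for the Laplacian, see \cite{CdV}. Dahl splits Dirac eigenspaces by first order conformal perturbations in \cite{Dah03}. Concentrating a sphere at a point is a standard device in conformal spectral geometry, see \cite{Amm,CE}. Lemma \ref{LemBS} is an instance of the Birman--Schwinger principle.

\subsection{Notation Conventions}

From now on $m\geq5$. Metrics are smooth, dimensions of eigenspaces are complex, and functions are identified with multiplication operators.

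\begin{tabular}{ll}
$(S^m,g^\circ)$ & the unit sphere in $\R^{m+1}$\\
$\Hs$ & the Hilbert space of $L^2$-spinor fields on $(S^m,g^\circ)$\\
$D$, $R_0$ & the Dirac operator of $(S^m,g^\circ)$ and its inverse\\
$\Ps$ & the convex set of smooth functions $S^m\to(0,\infty)$, with the supremum metric
\end{tabular}

\section{A Short Review of Standard Facts}\label{SecReview}

\begin{Fct}[resolvents, {\cite[III.\S5]{LM}}]
On a closed spin manifold, $\Dirac^g$ is self-adjoint with domain $H^1$ and has discrete spectrum. For real $c\notin\spec\Dirac^g$, the resolvent $R=(\Dirac^g-c)^{-1}$ is bounded from $L^2$ to $H^1$, and it is compact and self-adjoint on $L^2$. H\"older's inequality and the Sobolev embedding $H^1\subset L^{2m/(m-2)}$ thus give a constant $C$ such that the $L^2$-operator norms satisfy
\begin{equation}\label{EqSobolev}
\|Rb\|=\|bR\|\leq C\|b\|_{L^m}\qquad\text{for all smooth real functions } b.
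\end{equation}
\end{Fct}

\begin{Fct}[conformal covariance, \cite{Hit}, {\cite[II.\S5]{LM}}]\label{FctConf}
For smooth $h>0$, the spinor bundles of $g$ and $h^2g$ can be identified isometrically so that $\Dirac^{h^2g}=h^{-(m+1)/2}\Dirac^g h^{(m-1)/2}$. Hence the unitary map $\psi\mapsto h^{m/2}\psi$ between the two $L^2$-spaces carries $\Dirac^{h^2g}$ to $h^{-1/2}\Dirac^gh^{-1/2}$. In particular, for $c\in\R$,
\begin{equation}\label{EqWeight}
\dim\ker(\Dirac^{h^2g}-c)=\dim\ker(\Dirac^g-ch).
\end{equation}
\end{Fct}

\begin{Fct}[the sphere as a hypersurface, {\cite[Sect.~3]{BGM}}]\label{FctSphere}
Let $n:=\lfloor (m+1)/2\rfloor$, let $\Sigma_{m+1}\cong\C^{2^n}$ be the spinor module of $\R^{m+1}$, and let $\bar D$ be the Euclidean Dirac operator. The spinor bundle of $S^m$ is $S^m\times\Sigma$. Here $\Sigma=\Sigma_{m+1}$ for even $m$. For odd $m$, $\Sigma\subset\Sigma_{m+1}$ is the half-spinor module which induces the Clifford module used on $M$. A tangent vector $X$ acts by $\nu\cdot X$, where $\nu$ is the outer unit normal. Every smooth $\Sigma$-valued function $\Psi$ defined near $S^m$ satisfies
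\begin{equation}\label{EqGauss}
D(\Psi|_{S^m})=\big(\nu\cdot\bar D\Psi+\partial_\nu\Psi+\tfrac m2\Psi\big)\big|_{S^m}.
\end{equation}
The group $\Spin_{m+1}$ acts on $\Hs$ by $(\sigma\psi)(p)=\sigma\cdot\psi(\sigma^{-1}p\,\sigma)$. This action is unitary and strongly continuous, and it commutes with $D$. By the Schr\"odinger--Lichnerowicz formula, $D$ is invertible.
\end{Fct}

\begin{Fct}[min-max, {\cite[XIII.1]{RS}}]\label{FctMinMax}
For a compact self-adjoint operator $K$ on $\Hs$, let $\kappa_1(K)\geq\kappa_2(K)\geq\ldots$ be its positive eigenvalues, repeated with multiplicity and followed by zeros if there are only finitely many. Then $|\kappa_j(K)-\kappa_j(K')|\leq\|K-K'\|$. Moreover, $\kappa_j(K)>0$ if and only if the form $\langle K\psi,\psi\rangle$ is positive definite on some $j$-dimensional subspace.
\end{Fct}

\begin{Fct}[first order perturbation, {\cite[II.\S2.3, VII.\S1.3]{Kat}}]\label{FctPert}
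Let $K_0,K_1,K_2$ be compact and self-adjoint, and let $V$ be the eigenspace of an eigenvalue $\kappa\neq0$ of $K_0$. For small real $\tau$, the eigenvalues of $K_0+\tau K_1+\tau^2K_2$ near $\kappa$, repeated with multiplicity, are
\[
\kappa+\tau\beta_i+o(\tau),\qquad 1\leq i\leq\dim V,
\]
where the $\beta_i$ are the eigenvalues of the Hermitian form $\langle K_1\psi,\psi\rangle$ on $V$.
\end{Fct}

From topology we need that vector bundles over contractible metric spaces are trivial, see \cite[Ch.~3, \S4]{Hus}, and the Borsuk--Ulam theorem: every continuous odd map $S^m\to\R^k$ with $k\leq m$ has a zero, see \cite[Sect.~2.B]{Hat}.

\section{The Sphere}\label{SecSphere}

In this section, we split off a small piece from one eigenspace of the round sphere.

\begin{Thm}[a small eigenspace]\label{ThmSphere}
There is an $a_0\in\Ps$ such that $a_0R_0a_0$ has a positive eigenvalue whose eigenspace has dimension at most two.
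\end{Thm}

Let $\lambda:=\frac m2+2$ and $V:=\ker(D-\lambda)$. Extend a smooth spinor field on $S^m$ to a function $\Psi$ on $\R^{m+1}\setminus\{0\}$ which is homogeneous of degree two. By \eqref{EqGauss}, the field lies in $V$ if and only if $\bar D\Psi=0$. In that case $\Psi$ is harmonic, so it extends smoothly over $0$ and is a polynomial by homogeneity. Thus
\[
V=\{\Psi:\R^{m+1}\to\Sigma\mid \Psi\text{ is a homogeneous quadratic polynomial},\ \bar D\Psi=0\}.
\]
Notice that $n\geq3$. Choose orthonormal vectors $e_1,\ldots,e_n,f_1,\ldots,f_n\in\R^{m+1}$. The operators $J_k:=f_k\cdot e_k$ on $\Sigma_{m+1}$ commute and satisfy $J_k^2=-1$. Multiplication by $e_k$ anticommutes with $J_k$ and commutes with $J_l$ for $l\neq k$. So the $2^n$ joint eigenspaces all have the same dimension, which must be one. The invariant subspace $\Sigma$ is a sum of some of these lines. After changing the signs of some $f_k$, it contains the line on which every $J_k$ equals $i$. The space
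\[
\Sigma_0:=\{s\in\Sigma\mid J_1s=\ldots=J_ns\}
\]
is spanned by this line and possibly the one on which every $J_k$ equals $-i$. Hence $\dim\Sigma_0\in\{1,2\}$.

Let $x,y\in\R^n$ be the coordinates along the $e_k$ and the $f_k$. For even $m$ there is one more orthonormal coordinate $t$. For odd $m$, all terms containing $t$ are to be omitted.

\begin{Lem}[eigenspinors vanishing on a cone]\label{LemCone}
Let $Z:=\{(x,y,t)\mid |x|=|y|,\ \langle x,y\rangle=0\}$. Then $W:=\{\Psi\in V\mid\Psi|_Z=0\}$ has dimension one or two.
\end{Lem}

\begin{proof}
\step{1}{scalar forms} Let $q$ be a real quadratic form vanishing on $Z$. Write
\[
q=q_1(x)+q_2(y)+\langle Fx,y\rangle+t\,\ell(x,y,t)
\]
with $q_1,q_2$ quadratic and $F,\ell$ linear. Since $t$ is unconstrained on $Z$, the form $\ell$ vanishes on $Z$. As $Z$ spans $\R^{m+1}$, we get $\ell=0$. Comparing $(x,y)$ with $(x,-y)$ gives
\[
\langle Fx,y\rangle=0,\qquad q_1(x)=-q_2(y)\qquad\text{for all orthonormal pairs }x,y.
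\]
By the first equation, every non-zero vector is an eigenvector of $F$, so $F$ is a scalar. Since $n\geq3$, any two unit vectors have a common unit normal. By the second equation, $q_1$ is therefore constant on the unit sphere, and $q_2=-q_1$. Thus $q$ is a linear combination of $|x|^2-|y|^2$ and $\langle x,y\rangle$.

\step{2}{the Dirac equation} By Step 1, applied to each real component, the homogeneous quadratic polynomials $\R^{m+1}\to\Sigma$ vanishing on $Z$ are exactly
\[
\Psi=(|x|^2-|y|^2)\,s+2\langle x,y\rangle\, s',\qquad s,s'\in\Sigma.
\]
We calculate
\[
\bar D\Psi=2\sum_{k=1}^n\Big(x_k\,(e_k\cdot s+f_k\cdot s')+y_k\,(e_k\cdot s'-f_k\cdot s)\Big).
\]
The coefficient of $x_k$ vanishes if and only if $s'=J_ks$, and the same holds for the coefficient of $y_k$. Consequently, $\Psi\mapsto s$ is an isomorphism $W\to\Sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSphere}]
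Since $V$ is finite-dimensional, there are points $p_1,\ldots,p_r\in Z$ such that every $\Psi\in V$ vanishing at all of them lies in $W$. The $L^2(S^m)$-product is a scalar product on the finite-dimensional space of real homogeneous quartic polynomials. So the functional $P\mapsto\sum_iP(p_i)$ on this space is represented by a quartic $u$. In particular,
\[
\int_{S^m}u\,|\Psi|^2=\sum_{i=1}^r|\Psi(p_i)|^2\qquad\text{for all }\Psi\in V.
\]
Apply Fact \ref{FctPert} to $(1+\tau u)R_0(1+\tau u)$ and the eigenvalue $1/\lambda$ of $R_0$. Here $K_1=uR_0+R_0u$, and its form on $V$ is $\frac2\lambda\int u|\Psi|^2$. This form is positive semidefinite with kernel $W$. By Lemma \ref{LemCone}, one or two of the $\beta_i$ are zero and all others are positive. For small $\tau>0$, the lowest eigenvalue near $1/\lambda$ therefore occurs at most twice, and $a_0:=1+\tau u$ is positive on $S^m$.
\end{proof}

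\section{Stability of Higher Multiplicities}\label{SecStable}

We now show that the small eigenspace forces a change of multiplicity, for $R_0$ and for all operators near it.

\begin{Thm}[stability]\label{ThmStable}
There is an $\eta>0$ with the following property. If $G$ is a compact self-adjoint operator on $\Hs$ with $\|G-R_0\|<\eta$, then the eigenspaces belonging to the positive eigenvalues of the operators $aGa$, $a\in\Ps$, have at least two different dimensions.
\end{Thm}

\begin{proof}
Let $T:=a_0R_0a_0$ be as in Theorem \ref{ThmSphere}, and let $\kappa=\kappa_j(T)>0$ be an eigenvalue whose eigenspace $E$ has dimension at most two. Let $\delta>0$ be the distance from $\kappa$ to the rest of $\spec T$. Since $0\in\spec T$, we have $\delta\leq\kappa$. Set $\eta:=\delta/(2\|a_0\|_\infty^2)$.

\step{1}{rotations} For $v\in S^m$, let $U_v$ be the action of $v\cdot e_1\in\Spin_{m+1}$ on $\Hs$. Then $a_v:=U_va_0U_v^{-1}$ is a rotated copy of the function $a_0$. The map $S^m\to\Ps$, $v\mapsto a_v$, is continuous, and
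\begin{equation}\label{EqOdd}
U_{-v}=-U_v,\qquad a_{-v}=a_v.
\end{equation}
Define $T_v:=U_v^{-1}(a_vGa_v)U_v$. Since $U_v$ commutes with $R_0$, we have $T_v-T=a_0U_v^{-1}(G-R_0)U_va_0$. With Fact \ref{FctMinMax}, we obtain
\begin{equation}\label{EqClose}
|\kappa_j(T_v)-\kappa|\leq\|T_v-T\|<\delta/2.
\end{equation}
In particular, $\kappa_j(a_vGa_v)>0$. Every $a\in\Ps$ is invertible on $\Hs$, so the last assertion of Fact \ref{FctMinMax} gives $\kappa_j(aGa)>0$ for all $a\in\Ps$.

\step{2}{a continuous eigenvector} Assume that all eigenspaces in question have the same dimension $d$. Then the positive eigenvalues of each $aGa$ come in blocks of length $d$. Let $k$ be the integer with $kd<j\leq kd+d$ and put $\kappa_0:=\infty$. For every $a\in\Ps$, the numbers $\kappa_i=\kappa_i(aGa)$ satisfy
\[
\kappa_{kd}>\kappa_{kd+1}=\ldots=\kappa_{kd+d}>\kappa_{kd+d+1}\geq 0,
\]
and they depend continuously on $a$. So for all $a'$ near $a$, a fixed small circle $\Gamma\subset\C$ around $\kappa_j(aGa)$ separates $\kappa_j(a'Ga')$ from the rest of the spectrum of $a'Ga'$. The eigenprojection $\frac1{2\pi i}\oint_\Gamma(\zeta-a'Ga')^{-1}d\zeta$ is therefore norm-continuous in $a'$, and the eigenspaces of $\kappa_j$ form a vector bundle of rank $d$ over $\Ps$. As $\Ps$ is convex, this bundle is trivial. We obtain a continuous map $\phi:\Ps\to\Hs$ with
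\[
aGa\,\phi(a)=\kappa_j(aGa)\,\phi(a),\qquad\|\phi(a)\|=1.
\]

\step{3}{Borsuk--Ulam} The unit vector $\xi_v:=U_v^{-1}\phi(a_v)$ depends continuously on $v\in S^m$ and satisfies $T_v\xi_v=\kappa_j(T_v)\xi_v$. By \eqref{EqOdd}, $\xi_{-v}=-\xi_v$. Projecting $\xi_v$ orthogonally onto $E$ gives a continuous odd map from $S^m$ to a real vector space of dimension at most $4$. By the Borsuk--Ulam theorem, there is a $v$ with $\xi_v\perp E$. The definition of $\delta$ and \eqref{EqClose} now yield
\[
\delta\leq\|(T-\kappa)\xi_v\|\leq\|T-T_v\|+|\kappa_j(T_v)-\kappa|<\delta,
\]
which is a contradiction.
\end{proof}

\section{Conformal Concentration}\label{SecConc}

In this section, we relate $M$ to the sphere. Let $\tilde g$ and $\Omega$ be as in the Main Theorem. Using a chart and a partition of unity, choose a metric $g_0$ with $g_0=\tilde g$ on $M\setminus\Omega$ such that some open set $B\subset\Omega$ is isometric, preserving orientation, to a small geodesic ball around a point $p\in S^m$. We identify the two balls. Since $B$ is contractible, the spin structures, spinor bundles and Dirac operators of $(M,g_0)$ and $(S^m,g^\circ)$ can be identified over $B$ as well.

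Fix a real function $\chi\in C_c^\infty(B)$ which equals $1$ near $p$. Multiplication by $\chi$, followed by extension by zero, transfers spinor fields from $S^m$ to $M$ and from $M$ to $S^m$. These two maps are adjoint to each other. Fix $c>0$ with $c\notin\spec\Dirac^{g_0}$ and define
\[
R:=(\Dirac^{g_0}-c)^{-1},\qquad G:=\chi R\chi:\Hs\to\Hs.
\]
The operator $G$ is compact and self-adjoint.

\begin{Lem}[Birman--Schwinger principle]\label{LemBS}
For any $a\in\Ps$ and $\kappa>0$, there is a metric $g$ on $M$ with $g=\tilde g$ on $M\setminus\Omega$ and
\[
\dim\ker(\Dirac^g-c)=\dim\ker(aGa-\kappa).
\]
\end{Lem}

\begin{proof}
Let $w:=\chi a\in C_c^\infty(B)$, $h:=1+w^2/(c\kappa)$ and $g:=h^2g_0$. The equation $\Dirac^{g_0}\psi=ch\psi$ is equivalent to $Rw^2\psi=\kappa\psi$. The map $\psi\mapsto w\psi$ is an isomorphism from $\ker(Rw^2-\kappa)$ onto $\ker(wRw-\kappa)\subset\Hs$, with inverse $\kappa^{-1}Rw$. Since $wRw=aGa$, the claim follows from \eqref{EqWeight}.
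\end{proof}

\begin{Thm}[concentration]\label{ThmConc}
There are compact self-adjoint operators $G_\varepsilon$ on $\Hs$, $\varepsilon>0$, such that
\begin{enumerate}
\item[(i)] for each $\varepsilon$ and each $a\in\Ps$, the operator $aG_\varepsilon a$ is unitarily equivalent to $a'Ga'$ for some $a'\in\Ps$,
\item[(ii)] $\|G_\varepsilon-R_0\|\to0$ as $\varepsilon\to0$.
\end{enumerate}
\end{Thm}

\begin{proof}
\step{1}{dilations} Let $z\in\R^m$ be stereographic coordinates on $S^m$ with $z(p)=0$, so that $g^\circ=4(1+|z|^2)^{-2}|dz|^2$. The map $z\mapsto z/\varepsilon$ extends to a conformal diffeomorphism $\Phi_\varepsilon$ of $S^m$, and
\[
\Phi_\varepsilon^*g^\circ=b_\varepsilon^4\,g^\circ,\qquad\text{where}\quad b_\varepsilon:=\left(\frac{\varepsilon(1+|z|^2)}{\varepsilon^2+|z|^2}\right)^{1/2}\in\Ps.
\]
Thus $\Phi_\varepsilon:(S^m,b_\varepsilon^4g^\circ)\to(S^m,g^\circ)$ is an orientation-preserving isometry. It lifts to the unique spin structure of $S^m$. Pulling back spinor fields and then applying Fact \ref{FctConf} with $h=b_\varepsilon^2$, we obtain a unitary operator $Q_\varepsilon$ on $\Hs$ with
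\[
Q_\varepsilon R_0Q_\varepsilon^{-1}=b_\varepsilon R_0b_\varepsilon,\qquad Q_\varepsilon aQ_\varepsilon^{-1}=a\circ\Phi_\varepsilon\quad(a\in\Ps).
\]
Define $G_\varepsilon:=Q_\varepsilon^{-1}b_\varepsilon Gb_\varepsilon Q_\varepsilon$. Then (i) holds with $a'=(a\circ\Phi_\varepsilon)\,b_\varepsilon$, and
\[
\|R_0-G_\varepsilon\|=\|b_\varepsilon(R_0-G)b_\varepsilon\|.
\]

\step{2}{a resolvent identity} For $H^1$-spinor fields on $S^m$, the Leibniz rule gives
\[
(\Dirac^{g_0}-c)\chi=\chi D+A,\qquad\text{where}\quad A\psi:=\grad\chi\cdot\psi-c\chi\psi.
\]
Here $A$ is a bounded operator from $\Hs$ to the $L^2$-spinor fields on $M$. Composing with $\chi R$ on the left and with $R_0$ on the right, we get $\chi^2R_0=G+\chi RAR_0$, that is
\begin{equation}\label{EqResolvent}
R_0-G=(1-\chi^2+\chi RA)\,R_0.
\end{equation}
We apply \eqref{EqSobolev} to $b_\varepsilon\chi R$ on $M$ and to $R_0b_\varepsilon$ on $S^m$. With a constant $C'$ independent of $\varepsilon$, this gives
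\begin{equation}\label{EqEstimate}
\|b_\varepsilon(R_0-G)b_\varepsilon\|\leq C'\big(\|(1-\chi^2)b_\varepsilon\|_\infty+\|b_\varepsilon\|_{L^m}\big)\,\|b_\varepsilon\|_{L^m}.
\end{equation}

\step{3}{the limit} Outside any open neighborhood $N$ of $p$, the functions $b_\varepsilon$ tend to zero uniformly. In particular, $\|(1-\chi^2)b_\varepsilon\|_\infty\to0$. Since $\int_{S^m}b_\varepsilon^{2m}=\vol(S^m)$, the Cauchy--Schwarz inequality on $N$ gives
\[
\limsup_{\varepsilon\to0}\int_{S^m}b_\varepsilon^m\leq\vol(N)^{1/2}\vol(S^m)^{1/2}.
\]
As $N$ is arbitrary, $\|b_\varepsilon\|_{L^m}\to0$. Now (ii) follows from \eqref{EqEstimate}.
\end{proof}

\section{Proof of the Main Theorem}\label{SecProof}

\begin{proof}
Choose $\eta$ as in Theorem \ref{ThmStable}. By Theorem \ref{ThmConc}(ii), there is an $\varepsilon$ with $\|G_\varepsilon-R_0\|<\eta$. Theorem \ref{ThmStable}, applied to $G_\varepsilon$, and Theorem \ref{ThmConc}(i) provide $a_1,a_2\in\Ps$ and positive eigenvalues of $a_1Ga_1$ and $a_2Ga_2$ whose eigenspaces have dimensions $1\leq d_1<d_2$. By Lemma \ref{LemBS}, there are metrics $g_1,g_2$, both equal to $\tilde g$ on $M\setminus\Omega$, such that
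\[
\dim\ker(\Dirac^{g_i}-c)=d_i,\qquad i=1,2.
\]
Clearly $d_2\geq2$. If $m\equiv2,3,4\bmod 8$, then $d_1$ and $d_2$ are even, so $d_2\geq4$. In both cases, $\mu(c)\geq2$ for the metric $g:=g_2$.
\end{proof}

\end{document}
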